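# Iterative Screening under Conditional Strictly Convex Loss: A Counterexample and Exact Recovery at the Optimal Signal Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative sure independence screening alternates a screening step with a penalized regression, in order to find covariates that marginal screening misses. Its theoretical justification was posed as an open problem by Han (2019). We give an answer in two parts. First, the standard iteration is inconsistent. With the Lasso, SCAD or MCP at a prespecified tuning level, it can stop at a model containing no active covariate, even in a well conditioned linear model with two signals of constant size. Second, either of two small changes repairs it. The repaired procedures recover the true model exactly under general conditional strictly convex losses, including the unsmoothed quantile loss. They use the usual permutation threshold and need no marginal signal condition, irrepresentable condition or sample splitting. One of them needs only $O(\log n)$ rounds. For linear quantile regression with polynomially many covariates, the required signal strength is minimax optimal up to logarithms. It is optimal up to a constant when the sparsity is slightly below $\sqrt n$.

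## 1. Introduction

In ultrahigh dimensional regression, the number of covariates $p$ may be exponential in a power of the sample size $n$. Fan & Lv (2008) proposed to rank the covariates one at a time and keep a short list $\widehat M$. The list has the sure screening property if
$$P(M_\star\subset\widehat M)\to1,$$
where $M_\star$ is the true model. Han (2019) proved this property for goodness of fit nonparametric screening (Goffins) under conditional strictly convex loss. This class covers exponential families, the exponential loss and quantile regression.

Such theorems assume that every active covariate is visible on its own, which can fail when covariates are correlated. Applications therefore rely on iterative screening (Fan & Lv 2008, Fan, Samworth & Wu 2009, Fan, Feng & Song 2011). Each round recruits covariates by their contribution given the current model, and then applies a penalized regression. Han (2019, Section 7.4) states the justification of this scheme as an open problem, and outlines an induction toward sign consistency. Section 7.2 there also leaves the permutation threshold without a theory for general losses.

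Our first goal is to decide whether the standard iteration works. In general it does not (Theorem 3.2.1). The screening step judges covariates against an unpenalized refit, while the selection step judges them against a shrunken fit. One active covariate can be invisible to the first step while another is invisible to the second.

Our second goal is to find what the iteration achieves once this mismatch is removed. One may select with a penalty that does not shrink, or one may screen against the penalized fit. Theorem 3.3.1, the main result, shows that either change gives $P(\widehat M=M_\star)\to1$. In the main regimes, the squared joint effect of each active covariate only needs to exceed a multiple of $\log p/n$.

Section 2 describes the losses and the procedures. Section 3 states the results and compares them with earlier work. Section 4 discusses their limits. All proofs are in the Supplement.

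## 2. Iterative Nonparametric Screening under Convex Loss

### 2.1 Conditional Strictly Convex Loss

We condition on the covariates and identify a function with its vector of sample values. Write $\langle f,g\rangle=n^{-1}\sum_if_ig_i$ and $\|f\|^2=\langle f,f\rangle$. Products of vectors are coordinatewise, and $[\,\cdot\,]_u$ clips each coordinate to $[-u,u]$.

Let $V_j$ be a space of splines in $X_j$ with sample mean zero and dimension at most $d$. The linear model corresponds to $d=1$. Put
$$V_M=\mathbb R\mathbf 1+\sum_{j\in M}V_j .$$
For $f\in V_M$, let $f^{(j)}\in V_j$ be its $j$th component. The support of $f$ is $\{j:f^{(j)}\ne0\}$.

Let $l(\omega,y)$ be convex in $\omega$, with right derivative $l'$. Fix a bound $B\ge1$ for the regression function $\theta$, and continue the loss quadratically outside $[-B,B]$:
$$\psi_i(\omega)=l'([\omega]_B,Y_i)+\omega-[\omega]_B,\qquad L(f)=\frac1n\sum_{i=1}^n\int_0^{f_i}\psi_i(\omega)\,d\omega .$$
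Up to an additive constant, $L(f)$ is the ordinary empirical loss whenever $\|f\|_\infty\le B$. For squared error the continuation changes nothing. Put $\Psi_i=E\psi_i$. Conditional strict convexity means that $\Psi_i'$ is continuous and positive on $[-B,B]$.

### 2.2 Iterative Goodness of Fit Screening

Define the penalized loss
$$Q(f)=L(f)+\sum_jP_\lambda(\|f^{(j)}\|),$$
where $P_\lambda(0)=0$ and $P_\lambda$ is one of the following penalties.

- Lasso: $P_\lambda'(u)=\lambda$.
- SCAD (Fan & Li 2001): $P_\lambda'(u)=\min\{\lambda,(a\lambda-u)_+/(a-1)\}$, with $a>2$.
- MCP (Zhang 2010): $P_\lambda'(u)=(\lambda-u/a)_+$, with $a>1$.
- $\ell_0$: $P_\lambda(u)=\lambda^2$ for $u>0$. Here we set $P_\lambda'=0$ and $a=0$.

The procedure starts from the best constant fit.

**Step 1.** Given the current fit $f$ with support $M$, compute for each $j\notin M$ one of two utilities:
$$\text{refitted: } G_j=\min_{V_M}L-\min_{V_M+V_j}L,\qquad\text{offset: } G_j=L(f)-\min_{g\in V_j}L(f+g).$$

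**Step 2.** Draw a fresh uniform permutation $\pi$ of the observations. Recompute the utilities with $\pi V_j$ in place of $V_j$, and let $\widehat\nu$ be their maximum. List the indices with $G_j\ge\widehat\nu$ in decreasing order of $G_j$, and cut the list after $q$ entries. Call it $\mathcal A$.

**Step 3.** Replace $f$ by a minimizer of $Q$ over $V_{M\cup\mathcal A}$.

**Step 4.** Repeat until $Q$ stops decreasing.

With the refitted utility, $q=\infty$ gives the I-Goffins method of Han (2019), and $q=1$ gives its greedy variant.

Step 3 need not be solved exactly. Call $\phi\in\mathbb R^n$ a *subgradient* at $f$ if $\psi_i(f_i-)\le\phi_i\le\psi_i(f_i)$ for all $i$. Let $\Pi_j$ be the orthogonal projection onto $V_j$. A fit $f$ is *stationary* if some subgradient satisfies
$$\langle\phi,\mathbf 1\rangle=0,\qquad \Pi_j\phi=-P_\lambda'(\|f^{(j)}\|)\frac{f^{(j)}}{\|f^{(j)}\|}\quad\text{for } j \text{ in the support of } f .$$
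For the $\ell_0$ penalty we also require that deleting one component does not lower $Q$.

An output of Step 3 is *admissible* if it is stationary and its value of $Q$ is at most that of the current fit and of the following warm starts.

- For the refitted utility: the unpenalized fit on $M\cup\{j\}$, where $j$ heads the list $\mathcal A$.
- For the offset utility: the vectors $f+z\sum_{j\in\mathcal A'}g_j$. Here $g_j$ attains $G_j$, the set $\mathcal A'$ is an initial segment of $\mathcal A$, and $z\in[1/n,1]$ is a power of two.

Global minimizers are admissible. So is any stationary point reached by descent from the best of these starting points. For the $\ell_0$ penalty, backward deletion with refitting gives an admissible output after at most $|M|+2$ convex fits.

## 3. Sure Screening Properties

### 3.1 Preliminaries

Let $n\ge3$ and $s=|M_\star|\ge1$. The conditions involve a constant $K\ge1$ and an integer $m$.

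**(A)** The $Y_i$ are independent, $|\theta_i|\le B$ and $\Psi_i(\theta_i)=0$. On $[-B,B]$, $\Psi_i'$ is continuous with values in $[1/K,K]$. Also $\psi_i(B)-\psi_i(-B)\le K$ and $E\exp(|\psi_i(0)|/K)\le2$.

**(B)** Every $g\in V_j$ satisfies $\|g\|_\infty^2\le Kd\|g\|^2$. For $|M|\le m$ and $g_j\in V_j$,
$$K^{-1}\sum_{j\in M}\|g_j\|^2\le\Big\|\sum_{j\in M}g_j\Big\|^2\le K\sum_{j\in M}\|g_j\|^2 .$$

**(C)** There is $\bar\theta\in V_{M_\star}$ with $\|\bar\theta\|_\infty\le B-1$, $\|\theta-\bar\theta\|\le\rho$ and $\min_{j\in M_\star}\|\bar\theta^{(j)}\|\ge\tau$.

**(D)** One of the following holds for an exponent $\gamma\in[0,1]$.

- (D1) $\gamma=0$, with no further restriction on the loss.
- (D2) On $[-B,B]$, each $\psi_i'$ takes values in $[1/K,K]$ and is $\gamma$-Hölder with constant $K$.
- (D3) The loss is the quantile loss at level $\alpha$, and the densities $\Psi_i'$ are $\gamma$-Hölder on $[-B,B]$ with constant $K$.

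Gaussian, logistic and Poisson regression and the exponential loss satisfy (A) and (D2) with $\gamma=1$. Condition (B) is the sparse Riesz condition, with an arbitrary condition number. Condition (C) concerns joint effects only, so marginal effects may vanish.

Define
$$\beta=\frac{m(d\log n+\log p)}n,\qquad \delta=\frac{d+\log(pn)}n+\Big(\frac{sd\log^2n}n\Big)^{1+\gamma}+d\beta^2+\rho^2 .$$

### 3.2 Failure of the Standard Iteration

**Theorem 3.2.1.** *Use squared error loss, the refitted utility, and exact minimization with the Lasso, SCAD or MCP. There is a constant $C$, depending only on the type of penalty and on $a$, with the following property. Let $n\to\infty$ along powers of two. Let $3\le q\le\infty$ and $C\log n/n\le\lambda^2\le1$ be any deterministic sequences.*

*Then there are linear models with $p=n-1$, $s=2$ and $N(0,1)$ errors such that:*

- *the design entries and $\|\theta\|_\infty$ are bounded by $C$;*
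- *all eigenvalues of the Gram matrix lie in $[1/C,C]$;*
- *both active components have squared norm at least $\min(q\lambda^2,1)$;*

*and yet*
$$P(\widehat M\cap M_\star=\emptyset)\to1 .$$

With no cap, or with the customary $q\asymp n/\log n$, the signals have constant size. Thresholded least squares recovers these models. The failure is not caused by local minima, since the penalized problems solved along the way are strictly convex. The same example applies to the fixed-size recruitment rule of Fan, Samworth & Wu (2009) with list size $q=o(n)$.

### 3.3 Sure Screening and Exact Recovery

**Theorem 3.3.1.** *There is a constant $C_\star$, depending only on $K$, $B$ and $a$, for which the following holds. Consider one of three procedures.*

*(i) The refitted utility, the $\ell_0$ penalty and admissible outputs, with $R=\lceil C_\star s\log n\rceil$.*

*(ii) The offset utility, SCAD or MCP and admissible outputs, with $R=\lceil C_\star\max(1,s/q)\log n\rceil$.*

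*(iii) The refitted utility, SCAD or MCP and exact minimization, with $R$ as in (i), under the extra condition $\tau^2\ge C_\star m\lambda^2$.*

*Assume (A)–(D) with $m\ge s+q(R+1)$ and $d^2\beta\log n\le1/C_\star$. Suppose that*
$$C_\star\delta\le\lambda^2\le\tau^2/C_\star .$$
*Then, with probability at least $1-1/n$, the procedure stops within $R+1$ rounds and*
$$\widehat M=M_\star .$$
*On the same event, the final fit $f$ minimizes $L$ over $V_{M_\star}$ and satisfies $\max_j\|f^{(j)}-\bar\theta^{(j)}\|\le\lambda$.*

For $d=1$ the last bound gives sign consistency. Part (i) does not use the upper inequality in the display of (B), so it allows covariates driven by strong common factors. Part (ii) needs $O(\log n)$ rounds once $q\ge s$. Part (iii) covers the standard iteration, at the price of a factor $m\asymp qs\log n$. By Theorem 3.2.1, a factor of order $q$ is unavoidable there.

For the linear model with $\rho=0$ and $p\ge n$, take $q=1$ in (i) or $q\le s$ in (ii), so that $m\asymp s\log n$. If $\gamma=1$ and $s^2\log^2n\log p=O(n)$, then $\delta\asymp\log p/n$. If $p$ is polynomial in $n$, then for every $\gamma$,
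$$\delta\asymp\frac{\log p}n+\Big(\frac{s\log^2n}n\Big)^{1+\gamma}.\tag{1}$$

The next result covers additive models with random design.

**Corollary 3.3.1.** *Let the observations be i.i.d., with covariates in $[0,1]$ whose marginal densities lie in $[1/K,K]$. Let $s$ and $q$ be fixed, and let $\log p\le n^{1-\epsilon}$ for some $\epsilon>0$. Assume that:*

- *(A) and (D) hold conditionally on the covariates, with $\gamma>0$;*
- *the display in (B) holds with population variances in place of squared norms;*
- *$\theta$ is additive, $\sup|\theta|\le B-2$, and its components lie in a fixed Hölder ball of order $r>1$.*

*Use splines of degree at least $r$ with equally spaced knots and $d\asymp\min\{n^{1/(2r+1)},(n/\log p)^{1/(2r)}\}$. Then procedures (i) and (ii) satisfy $P(\widehat M=M_\star)\to1$ whenever, for a large constant $C$,*
$$C\Big(n^{-2r/(2r+1)}+\frac{\log p}n\Big)\le\lambda^2\le\frac1C\min_{j\in M_\star}\operatorname{Var}\theta^{(j)}(X_j).$$

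Thus joint effects of variance $n^{-2\kappa}$, with $0<\kappa<r/(2r+1)$, are recovered exactly when $\log p=o(n^{1-2\kappa})$.

### 3.4 Optimality

Both terms in (1) are needed by any method.

**Proposition 3.4.1.** *Consider linear quantile regression with $\gamma\in[0,1]$ and $B=3$. There are constants $K$ and $c$, depending only on $\alpha$, such that the following holds for large $n$. Let $s\ge4$ be a power of four such that $2s$ divides $n$. Let $p\ge n$, $m\log p\le cn$ and $s\log^2n\le cn$. Suppose that*
$$\tau^2\le c\min\Big\{\frac1s,\ \frac{\log p}n+\Big(\frac s{n\log n}\Big)^{1+\gamma}\Big\}.$$
*Then there is a $\pm1$ design satisfying (B) on which every selection rule errs with probability at least $1/3$, under some law satisfying (A), (C) and (D3) with $\rho=0$ and $|M_\star|\le s$.*

The term $1/s$ is harmless, because (B) and (C) already force $s\tau^2\le KB^2$.

### 3.5 Connection and Comparison with Related Literature

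The closest work is Zhang, Jiang & Lan (2018), on least squares in the linear model. For iterations that can delete covariates, they prove that *some* iterate contains $M_\star$. Their conditions require roughly $\tau^6\gg s^3\log p/n$. Theorem 3.3.1 identifies the final iterate, covers general losses and the permutation threshold, and reaches $\tau^2\asymp\log p/n$.

Han (2019) assumes marginal effects of size $\tau$ and, in the best case, handles $\log p=o(n\tau^2/d^2)$. Conditional screening (Barut, Fan & Verhasselt 2016) starts from a given conditioning set. Forward screening (Wang 2009) returns a superset of $M_\star$. Its additive quantile version (Li, Kong & Zerom 2023) assumes lower bounds on the conditional utilities.

Procedure (i) is related to forward–backward selection (Zhang 2011, Jalali, Johnson & Ravikumar 2011, Liu, Fujimaki & Ye 2014). Procedure (ii) is related to the residual screening of Fan & Lv (2008) and to the active set method of Zhao, Liu & Zhang (2018). See also Loh & Wainwright (2017) on support recovery by nonconvex penalties. These analyses need a smooth empirical loss, which (A) does not provide. Our geometric decrease argument follows this line of work and Shalev-Shwartz, Srebro & Zhang (2010).

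For linear quantile regression, Fan, Xue & Zou (2014) compute the oracle estimator when $\tau^2\gtrsim s\log p/n$. Tan, Wang & Zhou (2022) reach $\log p/n$ with a kernel-smoothed loss and penalization over all $p$ covariates. Here the loss is not smoothed, the design is deterministic, and nonparametric components are allowed.

## 4. Further Discussions

The design in Theorem 3.2.1 depends on $\lambda$. The theorem rules out a uniform guarantee at a prespecified tuning level, but it does not cover tuning by cross-validation.

Theorem 3.3.1 needs a finite cap $q$, and its range for $\lambda$ involves unknown constants. When $\delta\asymp\{d+\log(pn)\}/n$, the choice $\lambda^2=\{d+\log(pn)\}\log\log n/n$ avoids them, at the cost of a factor $\log\log n$.

We do not claim that the term $n^{-2r/(2r+1)}$ in Corollary 3.3.1 is optimal. For least squares, exhaustive search can detect smaller components when $\log p$ is small (Wahl 2014). That term is dominated by $\log p/n$ once $\log p\ge n^{1/(2r+1)}$.

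## Supplement: Technical Proofs

### S.1 Conventions and Tools

Sections S.1–S.4 assume the conditions of Theorem 3.3.1. Constants $c,C$ depend only on $K,B,a$, and $C_\star$ is chosen last. "With high probability" (w.h.p.) means outside an event of probability $O(n^{-2})$.

Put $\Lambda=d+\log(pn)$ and $\eta=sd\log n/n$. Since $m\ge s\log n$, we have $\eta\le\beta/\log n$. Also $m\Lambda/n\le2\beta$. Hence
$$1/n,\qquad\eta\log^2n,\qquad d\beta,\qquad md^2\Lambda\log n/n\tag{2}$$
are as small as we wish when $C_\star$ is large. By (B),
$$\|h\|_\infty\le C\sqrt{|M|d}\,\|h\|\qquad(h\in V_M,\ 1\le|M|\le m).\tag{3}$$

Besides the inequalities of Hoeffding, Azuma and Bernstein, we use three results.

1. For a uniform permutation $\pi$ and $S=\sum_ia_{i\pi(i)}$, with probability at least $1-4e^{-x}$,
$$|S-ES|\le C\Big\{\Big(\frac xn\sum_{i,l}a_{il}^2\Big)^{1/2}+x\max_{i,l}|a_{il}|\Big\}\tag{4}$$
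(Bercu, Delyon & Rio 2015, Chapter 4).
2. Consider a sum of independent centered symmetric $N\times N$ matrices, each of norm at most $u$, whose total variance has norm at most $\sigma^2$. Its norm is at most $C(\sigma\sqrt x+ux)$ with probability at least $1-2Ne^{-x}$ (Tropp 2012).
3. A Euclidean ball of radius $r$ has a $u$-net, in any norm $\|\cdot\|_*$, of log-cardinality at most $C(rE\|Z\|_*/u)^2$. Here $Z$ is standard Gaussian in the space. This is the dual Sudakov inequality (Pajor & Tomczak-Jaegermann 1986).

Let $S$ be an independent sum or a permutation sum with terms in $[0,u]$. Bernstein's inequality and (4) give, with probability at least $1-4e^{-x}$,
$$|S-ES|\le\tfrac12ES+Cux .\tag{5}$$

By (A), $\|\psi(0)\|_\infty\le C\log n$ w.h.p. Applying (5) to the truncated squares gives $\|\psi(0)\|\le C$ w.h.p. We work on these events.

The quadratic continuation gives $L(f)\ge\langle\psi(0),f\rangle+\frac12\|(|f|-B)_+\|^2$. Also $|\phi_i|\le|\psi_i(0)|+K+|f_i|$ for any subgradient $\phi$ at $f$. Therefore
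$$L(f)\le0\quad\Longrightarrow\quad\|f\|\le C,\quad\|\phi\|\le C,\quad\|\phi\|_\infty\le C(\log n+\|f\|_\infty).\tag{6}$$
Since $L(0)=0$ and $Q$ never increases, (6) applies to every iterate and to every minimizer computed in Steps 1 and 2.

### S.2 Uniform Expansions and the Permutation Threshold

For a subgradient $\phi$ at $f$, write $D_\phi(f,h)=L(f+h)-L(f)-\langle\phi,h\rangle$. Let $\pi_1,\dots,\pi_n$ be the permutations for the first $n$ rounds.

**Lemma S.1.** *W.h.p. the following holds. Let $V$ be any sum of $\mathbb R\mathbf 1$ and at most $2m$ of the spaces $V_j$ and $\pi_tV_j$. For all $f,h\in V$ with sup norms at most $n$, all subgradients $\phi$ at $f$, and all $u>0$,*
$$c\|[h]_u\|^2-C(\beta u+n^{-2})\le D_\phi(f,h)\le C(\|h\|^2+\beta\|h\|_\infty+n^{-2}).\tag{7}$$
*In particular, if $h=g\in V_j$, then*
$$c\|g\|^2-C\delta\le D_\phi(f,g)\le C(\|g\|^2+\delta).\tag{8}$$

*Proof.* Condition on the permutations. Consider the second difference
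$$\Delta(x,z)=L(x+z)+L(x-z)-2L(x)=\frac1n\sum_i\int(|z_i|-|\omega-x_i|)_+\,d\psi_i(\omega).$$
By (A), $\|z\|^2/K\le E\Delta\le K\|z\|^2$. The part of the $i$th integral outside $(-B,B]$ is nonrandom and nonnegative. The remaining part lies in $[0,K|z_i|]$ and is $K$-Lipschitz in each of $x_i$ and $z_i$.

Consider all pairs $(x,z)$ of the form $(f,h)$ or $(f+[h]_u/2,[h]_u/2)$. They have an $n^{-2}$-net in sup norm of log-cardinality at most $Cn\beta$. Applying (5) to the random part on this net gives, for all these pairs,
$$|\Delta-E\Delta|\le\tfrac12E\Delta+C(\beta\|z\|_\infty+n^{-2}).$$
Coordinatewise convexity gives
$$\Delta(f+[h]_u/2,[h]_u/2)\le D_\phi(f,[h]_u)\le D_\phi(f,h)\le\Delta(f,h),$$
which proves (7). For (8), take $u=\sqrt{Kd}\|g\|$ and use $d\beta^2\le\delta$. ∎

**Lemma S.2.** *W.h.p., $\widehat\nu\le C\delta$ in each of the first $n$ rounds in which $|M|<m$.*

*Proof.* Condition on the responses and the earlier permutations. Let $f$ be the current fit for the offset utility, and the refit on $V_M$ for the refitted utility. Choose a subgradient $\phi$ at $f$, orthogonal to $V_M$ in the second case.

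By (3) and (6), $\|\phi\|_\infty\le C(\log n+\sqrt{md})$. Apply (4) with $x=C\Lambda$ on $1/2$-nets of the unit spheres of the $V_j$. By (2),
$$|\langle\phi,\pi g\rangle|\le C\sqrt{\Lambda/n}\,\|g\|\qquad(g\in V_j,\ j\le p).\tag{9}$$

Next fix $v\in V_M$ and a unit vector $g\in V_j$, and let $u=3\sqrt{Kd}$. If $|v_i|\le2\sqrt{Kd}$, the $i$th coordinate of $v+\pi g$ is never clipped, and its mean square is $v_i^2+1$. Otherwise its absolute value is always at least $1$. Hence $E\|[v+\pi g]_u\|^2\ge1$.

Apply (5) on a $1/n$-net in sup norm, of log-cardinality at most $Cn\beta$. Since $d\beta$ is small,
$$\|[v+\pi g]_u\|^2\ge\tfrac14\tag{10}$$
for all $j$, all unit $g\in V_j$ and all $v\in V_M$ with $\|v\|_\infty\le n^2$. We take a union bound over the rounds for (9) and (10).

A permuted utility equals
$$-\langle\phi,\pi g\rangle-D_\phi(f,v+\pi g)$$
for some $g\in V_j$ and $v\in V_M$, with $v=0$ for the offset utility. By (6), $\|v+\pi g\|\le C$. If $\|g\|<1/n$, then (9) already bounds the utility by $C\delta$. Otherwise (10) applies to $(v,g)/\|g\|$. We then use (7) with clipping level $3\sqrt{Kd}\|g\|$, and the utility is at most
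$$C(\sqrt{\Lambda/n}+\sqrt d\,\beta)\|g\|-c\|g\|^2+Cn^{-2}\le C\delta .\qquad∎$$

### S.3 A Reference Fit

The gradient of $L$ at $\bar\theta$ has squared norm of order $sd/n$ on $V_{M_\star}$, which is too large when $\gamma>0$. We therefore compare the iterates with a better vector $b$. It is used only in the proof.

**Lemma S.3.** *There are a random vector $b\in V_{M_\star}$ and a number $u_*\le C\eta^{(1+\gamma)/2}$ such that w.h.p.:*

*(a) $\|b-\bar\theta\|_\infty\le1/2$ and $\max_j\|b^{(j)}-\bar\theta^{(j)}\|\le C\sqrt\delta$;*

*(b) $|\langle\psi(b),v\rangle|\le C\sqrt\delta\|v\|$ whenever $v\in V_{M_\star}$ or $v\in V_j$ for some $j$;*

*(c) $\pm\{\psi_i(b_i\pm u)-\psi_i(b_i)\}\ge\chi^\pm_{iu}$ for every $i$ and every power of two $u\in[u_*,B]$.*

*For each $u$, the pairs $(\chi_{iu}^+,\chi_{iu}^-)$ are independent over $i$, with entries in $[0,K]$ and means at least $cu$.*

*Proof.* By monotonicity, it suffices to prove (c) for $u\le1/2$.

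Put $w_i=\Psi_i'(\bar\theta_i)$. For $\xi\in\mathbb R^n$, define $\mathcal P\xi\in V_{M_\star}$ by
$$\langle w\mathcal P\xi,v\rangle=\langle\xi,v\rangle\qquad(v\in V_{M_\star}).$$
The operator $\mathcal P$ is self-adjoint with norm at most $K$. For all $v$,
$$\langle\xi-w\mathcal P\xi,v\rangle=\langle\xi,v-\mathcal P(wv)\rangle,\tag{11}$$
and this vanishes for $v\in V_{M_\star}$.

Let $\mathcal N$ be the union of $1/2$-nets of the unit spheres of the $V_j$, so that $\log|\mathcal N|\le C\Lambda$. It suffices to bound linear functionals on the $V_j$ at the points of $\mathcal N$. We use two representations, which follow from (3) and (B).

- Each coordinate is $(\mathcal P\xi)_i=\langle\xi,\kappa_i\rangle$, with $\kappa_i\in V_{M_\star}$ and $\|\kappa_i\|\le C\sqrt{sd}$.
- For $j\in M_\star$ and $g\in\mathcal N\cap V_j$, we have $\langle(\mathcal P\xi)^{(j)},g\rangle=\langle\xi,e_g\rangle$, with $e_g\in V_{M_\star}$ and $\|e_g\|\le C$.

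Call $g$, $e_g$ and $\mathcal P(wg)$, for $g\in\mathcal N$, the *test vectors*. They have norm at most $C$ and sup norm at most $C\sqrt{sd}$. Note also that $\|\Psi(\bar\theta)\|\le K\rho$.

**Cases (D1) and (D2).** Let $\xi=\psi(\bar\theta)-\Psi(\bar\theta)$ and $h=-\mathcal P\xi$. The $\xi_i$ are independent, centered and subexponential. Bernstein's inequality and (2) give $\|h\|_\infty\le C\sqrt\eta$. They also give $|\langle\xi,v\rangle|\le C\sqrt{\Lambda/n}$ for all test vectors $v$.

Under (D1), take $b=\bar\theta$, and let $\chi^\pm_{iu}$ be the increments in (c) themselves. For $v\in V_{M_\star}$ we have $|\langle\xi,v\rangle|=|\langle wh,v\rangle|\le C\sqrt\eta\|v\|$. All three claims follow.

Under (D2), take $b=\bar\theta+h$ and $\chi^\pm_{iu}=u/K$. Then (a) and (c) hold. Coordinatewise,
$$\psi(b)=\Psi(\bar\theta)+(\xi+wh)+\zeta h+O(\eta^{(1+\gamma)/2}),\qquad\zeta_i=\psi_i'(\bar\theta_i)-w_i .$$
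The second term is handled by (11). The $\zeta_i$ are independent, centered and bounded. Apply Hoeffding's inequality on a net of the sup norm unit ball of $V_{M_\star}$ and on nets for $v$. For all $v$ as in (b), this gives
$$|\langle\zeta h,v\rangle|\le C\|h\|_\infty\|v\|\sqrt{(sd+\Lambda)/n}\le C\sqrt\delta\|v\|,$$
which proves (b).

**Case (D3).** We reveal the responses through nested windows and update the fit after each stage. The windows resemble the preprocessing of Portnoy & Koenker (1997).

*Step 1: construction.* Let $F_i$ be the distribution function of $Y_i$, and let $\alpha_i=F_i(\bar\theta_i)\in[1/K,1-1/K]$. Write $Y_i=F_i^{-1}(\alpha_i+U_i)$, with independent $U_i$ uniform on $[-\alpha_i,1-\alpha_i]$.

Put $r_0=1$ and $r_k=2^{1-k}/\log n$ for $k\ge1$. Let $T$ be the last index with $r_T\ge C_1\eta^{(1+\gamma)/2}$, where $C_1$ is a large constant. By (2), $r_1\le1/K$ and $1\le T\le C\log n$.

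Start with $t_1=0\in\mathbb R^n$. At stage $k$, reveal for each $i$ whether $U_i$ lies to the left of, inside, or to the right of
$$J_{ki}=[t_{ki}-r_k,\ t_{ki}+r_k].$$
Let $\mathcal F_k$ be the information after stage $k$, with $\mathcal F_0$ trivial. Put $I_k=\{i:U_i\in J_{ki}\}$, $I_0=\{1,\dots,n\}$ and $\Phi_{ki}(z)=P(U_i\le z\mid\mathcal F_k)$. Define
$$\xi_{ki}=\Phi_{ki}(t_{ki})-\Phi_{k-1,i}(t_{ki}),\qquad h_k=-\mathcal P\xi_k,\qquad t_{k+1}=t_k+[wh_k]_{r_k/2}.$$
Set $b=\bar\theta+\sum_{k\le T}h_k$.

The clipping ensures that $J_{k+1,i}\subset J_{ki}$. The atoms of $\mathcal F_k$ are rectangles. So, given $\mathcal F_k$, the $U_i$ are independent, and $U_i$ is uniform on $J_{ki}$ for $i\in I_k$. Two facts follow.

- (F1) Given $\mathcal F_{k-1}$, the $\xi_{ki}$ are independent and centered, with $|\xi_{ki}|\le1\{i\in I_{k-1}\}$.
- (F2) For each fixed $k\ge1$, the indices belong to $I_k$ independently with probability $2r_k$. Given $I_k$, the positions $U_i-t_{ki}$, $i\in I_k$, are independent and uniform on $[-r_k,r_k]$.

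Fact (F2) follows by induction. Whatever the past, each index in $I_k$ survives independently with probability $1/2$, and it is then uniform in its new window.

*Step 2: concentration.* Let $\zeta_k=1_{I_k}/(2r_k)-1$ and $y=\beta/\log n$. Note that $y\ge\eta$ and $y\ge c(sd+\Lambda)/n$. W.h.p., for all $1\le k\le T$, all $v,v'\in V_{M_\star}$ and all $g\in\mathcal N$,
$$|I_k|\le Cnr_k,\qquad\|1_{I_k}g\|^2\le C(r_k+d\Lambda/n),\tag{12}$$
$$|\langle\zeta_kwv,v'\rangle|\le C\sqrt{\eta/r_k}\,\|v\|\|v'\|,\qquad\|1_{I_k}v\|^2\le Cr_k\|v\|^2,\tag{13}$$
$$|\langle\zeta_kwv,g\rangle|\le C\|v\|_\infty\big(\sqrt{y/r_k}+\sqrt d\,y/r_k\big).\tag{14}$$

All three use (F2). Display (12) follows from (5). The first bound in (13) is the matrix Bernstein inequality, with $u$ and $\sigma^2$ at most $Csd/(nr_k)$. It implies the second bound because $r_k\ge\eta$. Display (14) is Bernstein's inequality on a net of the sup norm unit ball of $V_{M_\star}$.

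By (F1), Hoeffding's inequality and (13) applied to $\kappa_i$, w.h.p.
$$\|h_k\|_\infty\le C\sqrt{r_{k-1}\eta}\qquad(1\le k\le T).\tag{15}$$
For every test vector $v$, the bounds (2), (12) and (13) give $\sum_k\|1_{I_{k-1}}v\|^2\le C$. Stop the martingale $\sum_k\langle\xi_k,v\rangle$ before this predictable sum exceeds $C$. The Azuma–Hoeffding inequality then gives, w.h.p. for all test vectors,
$$\Big|\sum_{k\le T}\langle\xi_k,v\rangle\Big|\le C\sqrt{\Lambda/n}.\tag{16}$$
Claim (a) follows from (15) and (16).

*Step 3: proof of (c).* By (2), (15) and the choice of $C_1$, the clipping is never active. Let $z_i=F_i(b_i)-\alpha_i$. The Hölder condition gives $|z_i-t_{T+1,i}|\le C\eta^{(1+\gamma)/2}$. Hence, for $1\le k\le T$,
$$|z_i-t_{ki}|\le C\eta^{(1+\gamma)/2}+C\sqrt{r_{k-1}\eta}\le r_k/2 .\tag{17}$$

Take $u_*=2Kr_T$ and $u\in[u_*,1/2]$. The increment in (c) is at least $1\{0<\pm(U_i-z_i)<u/K\}$.

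- If $u/K<4r_1$, choose $k$ with $2r_k\le u/K<4r_k$. Put $\chi^\pm_{iu}=1\{i\in I_k,\ \pm(U_i-t_{ki})>r_k/2\}$.
- Otherwise put $\chi^\pm_{iu}=1\{u/(4K)<\pm U_i<u/(2K)\}$.

In both cases (17) gives the required inequality. Independence and the bound on the means follow from (F2) in the first case, and directly in the second.

*Step 4: proof of (b).* On $J_{ki}$, the function $\Phi_{ki}$ is affine with slope $1\{i\in I_k\}/(2r_k)$. Summing the differences $\Phi_{ki}(t_{k+1,i})-\Phi_{k-1,i}(t_{ki})$ over $k$ gives
$$\psi(b)=\Psi(\bar\theta)+\sum_{k\le T}(\xi_k+wh_k)+\sum_{k\le T}\zeta_kwh_k+e,$$
where $e_i=1\{U_i\le z_i\}-\Phi_{Ti}(t_{T+1,i})$. By (17), $|e|\le1_{I_T}$.

Pair this identity with a unit vector $v\in V_{M_\star}$ or with $g\in\mathcal N$.

- The first sum contributes at most $C\sqrt{\Lambda/n}$, by (11) and (16).
- The second sum contributes at most $C\eta\log n$ for $v$, by (13) and (15). For $g$ it contributes at most $C\sqrt d\,y\log n=C\sqrt d\,\beta$, by (14) and (15).
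- The term $e$ contributes at most $C(r_T+d\Lambda/n)$, by (12), (13) and the Cauchy–Schwarz inequality.

By (2), each bound is at most $C\sqrt\delta$. ∎

**Lemma S.4.** *W.h.p., for every set $A$ disjoint from $M_\star$ with $|A|+s\le m$, and every $h\in V_{M_\star\cup A}$,*
$$L(b+h)-L(b)\ge c\|h\|^2-C(|A|+1)\delta .\tag{18}$$

*Proof.* Let $k=|A|$. By (B), $\sum_{j\in A}\|h^{(j)}\|\le\sqrt{Kk}\|h\|$. Lemma S.3(b) and the triangle inequality then give
$$|\langle\psi(b),h\rangle|\le C\sqrt{(k+1)\delta}\,\|h\|.$$
So it suffices to prove the lower bound for $D=D_{\psi(b)}(b,h)$.

Since $\|b\|_\infty\le B$, the quadratic continuation gives
$$D\ge\frac1{8n}\sum_ih_i^2\,1\{|h_i|>4B\}.\tag{19}$$
This settles the case $\|h\|\ge8B$. Put $u_0=u_*+C_2\beta$, with $C_2$ a large constant. Then $u_0^2\le C\delta$, so the case $\|h\|\le u_0$ follows from $D\ge0$.

In the remaining case, choose a power of two $r$ with $\|h\|\le r<2\|h\|$. Integrate Lemma S.3(c) over the disjoint intervals $[u,2u)$ to obtain
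$$nD\ge\sum_uu\sum_{i:|h_i|\ge2u}\chi_{iu}^{\operatorname{sign}h_i},\tag{20}$$
where $u$ runs over the powers of two in $[u_0,B]$.

By (3) and the dual Sudakov inequality, the ball of radius $r$ in $V_{M_\star\cup A}$ has a $u$-net in sup norm of log-cardinality at most $Cr^2md\log n/u^2$. For a net point $v$, let $T_v=\{i:|v_i|\ge3u\}$. Apply (5) and take a union bound over $v,A,r,u$. W.h.p.,
$$\sum_{i\in T_v}\chi_{iu}^{\operatorname{sign}v_i}\ge cu|T_v|-C\Big\{\frac{r^2n\beta}{u^2}+(k+1)\log(pn)\Big\}.$$
If $\|h-v\|_\infty\le u$, then $\{i:|h_i|\ge4u\}\subset T_v\subset\{i:|h_i|\ge2u\}$, and the signs of $h$ and $v$ agree on $T_v$. Substituting into (20) and summing the geometric series gives
$$D\ge\frac cn\sum_ih_i^2\,1\{8u_0\le|h_i|\le4B\}-\frac{Cr^2\beta}{u_0}-C(k+1)\delta .$$
Average this with (19). The omitted coordinates contribute at most $64u_0^2$ to $\|h\|^2$. The term $Cr^2\beta/u_0\le4C\|h\|^2/C_2$ is absorbed when $C_2$ is large. ∎

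### S.4 Proof of Theorem 3.3.1

The events above hold together with probability at least $1-1/n$. The rest of the argument is deterministic. During the first $R+1$ rounds, every support $M$ satisfies $|M\cup M_\star|\le m$. Also $\|b^{(j)}\|\ge\tau/2$ for $j\in M_\star$.

For a fit $f$ with such a support and $\|f\|\le C$, put
$$\mathcal E=L(f)-L(b),\qquad\Gamma=Q(f)-Q(b),$$
$$H=\sum_j\|f^{(j)}-b^{(j)}\|^2,\qquad N=\sum_{j\notin M_\star}P_\lambda(\|f^{(j)}\|).$$

*Step 1: a lower bound for the loss.* We claim that for every fixed $\epsilon>0$, once $C_\star$ is large,
$$\mathcal E\ge cH-\epsilon N-C\delta,\tag{21}$$
where $c$ and $C$ do not depend on $\epsilon$.

Fix a small $\epsilon'>0$. Let $J$ consist of those $j\in M\setminus M_\star$ with $P_\lambda(\|f^{(j)}\|)\le\epsilon'\lambda^2$, and let $A$ be the rest of $M\setminus M_\star$. For the $\ell_0$ penalty, $J$ is empty. Since $P_\lambda(u)\ge c\min(\lambda u,\lambda^2)$,
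$$|A|\le\frac N{\epsilon'\lambda^2},\qquad\sum_{j\in J}\|f^{(j)}\|\le\frac{CN}\lambda,\qquad\sum_{j\in J}\|f^{(j)}\|^2\le C\epsilon'N .$$

Let $v=\sum_{j\in J}f^{(j)}$ and $h=f-b-v$. By convexity,
$$\mathcal E\ge2\{L(b+h/2)-L(b)\}-\{L(b-v)-L(b)\}.$$
The first bracket is bounded below by (18). By Lemma S.3(b), (7) and (B), the second bracket is at most
$$C\sum_{j\in J}\big(\|f^{(j)}\|^2+\sqrt\delta\,\|f^{(j)}\|\big)+C\delta .$$
Also $H\le K\|h\|^2+C\epsilon'N$. Therefore
$$\mathcal E\ge cH-C\Big(\epsilon'+\frac{\sqrt\delta}\lambda+\frac\delta{\epsilon'\lambda^2}\Big)N-C\delta,$$
which gives (21).

*Step 2: stationary fits.* Let $f$ be stationary with subgradient $\phi$. Define
$$W=\sum_{j\in M\setminus M_\star}\|f^{(j)}\|P_\lambda'(\|f^{(j)}\|),\qquad Z=-\sum_{j\in M_\star\setminus M}\langle\phi,b^{(j)}\rangle .$$
We first note that $N\le C(W+H)$. For SCAD and MCP this follows from $P_\lambda(u)\le2uP_\lambda'(u)+2u^2$. For $\ell_0$, the deletion condition and (8) give $\lambda^2\le C(\|f^{(j)}\|^2+\delta)$ for $j\in M$, so $N\le CH$.

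If $j\in M_\star$ and $\|f^{(j)}\|\le a\lambda$, then $\|f^{(j)}-b^{(j)}\|\ge\tau/4$. For all other $j\in M_\star$, the penalty has its maximal value and zero derivative. Convexity and stationarity therefore give
$$\mathcal E\le\langle\phi,f-b\rangle\le Z-W+4(\lambda/\tau)H,$$
and the definition of $Q$ gives
$$\mathcal E+N-C(\lambda/\tau)^2H\le\Gamma\le\mathcal E+N .$$
Combine these with (21), for small $\epsilon$ and large $C_\star$. We obtain
$$\min(Z,\Gamma)\ge c(H+N)-C\delta,\qquad\max(\mathcal E,\Gamma)\le C(Z_++\delta).\tag{22}$$

*Step 3: a stationary fit that contains $M_\star$.* If $M\supset M_\star$, then $Z=0$. So $H$, $N$, $\mathcal E$ and $\Gamma$ are all at most $C\delta$. For the $\ell_0$ penalty, $N<\lambda^2$ forces $M=M_\star$.

For SCAD or MCP, suppose that $j\in M\setminus M_\star$. Then $\|f^{(j)}\|\le\lambda/2$, so $\|\Pi_j\phi\|\ge\lambda/2$. Take $g\in V_j$ in the direction $-\Pi_j\phi$, with norm a small constant times $\lambda$. By (8),
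$$L(f+g)-L(b)\le-c\lambda^2+C\delta .$$
But (21), applied to $f+g$, bounds the left side below by $-C\epsilon\lambda^2-C\delta$. This is a contradiction for small $\epsilon$ and large $C_\star$.

Hence $M=M_\star$ in all cases. Every component of $f$ has norm above $a\lambda$, so $\phi\perp V_{M_\star}$, and $f$ minimizes $L$ over $V_{M_\star}$. Its components are within $C\sqrt\delta\le\lambda$ of those of $\bar\theta$.

*Step 4: a stationary fit that misses part of $M_\star$.* Let $k=|M_\star\setminus M|\ge1$. Then $H\ge k\tau^2/4$, and (22) gives
$$Z\ge cH\ge ck\tau^2,\qquad Z\ge c\Gamma,\qquad\Gamma\ge c\tau^2 .\tag{23}$$
For $z\in(0,1]$, (8) bounds the offset utilities from below:
$$\sum_{j\in M_\star\setminus M}G_j\ge\sum_{j\in M_\star\setminus M}\{L(f)-L(f+zb^{(j)})\}\ge zZ-Cz^2H-Ck\delta .$$
Taking $z$ to be a small constant gives
$$\sum_{j\in M_\star\setminus M}G_j\ge cZ .\tag{24}$$
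The largest utility is thus at least $cZ/k\ge c\tau^2$, which exceeds $\widehat\nu$ by Lemma S.2. Let $f^+$ be the next fit.

*Procedure (i).* Here $f$ minimizes $L$ on $V_M$, so the refitted utilities are at least the offset ones. Admissibility gives
$$Q(f^+)\le Q(f)-cZ/k+\lambda^2 .$$
By (23), $\Gamma(f^+)\le(1-c/s)\Gamma(f)$.

*Procedure (ii).* Let $k'=\min(q,k)$. Let $\mathcal A'$ consist of the first $k'$ entries of $\mathcal A$, or all of $\mathcal A$ if it is shorter. By (24) and Lemma S.2,
$$\sum_{j\in\mathcal A'}G_j\ge c(k'/k)Z-Ck'\delta .$$
By (8), $-\langle\phi,g_j\rangle=G_j+D_\phi(f,g_j)\ge G_j+c\|g_j\|^2-C\delta$. So (7) and (B) give
$$L\Big(f+z\sum_{j\in\mathcal A'}g_j\Big)-L(f)\le-z\sum_{j\in\mathcal A'}G_j-(cz-Cz^2)\sum_{j\in\mathcal A'}\|g_j\|^2+Ck'\delta .$$
Take $z$ to be a small constant power of two. The penalty of this warm start exceeds that of $f$ by at most $Ck'\lambda^2$. Admissibility and (23) give
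$$\Gamma(f^+)\le\{1-c\min(1,q/s)\}\Gamma(f).$$

*Procedure (iii).* Evaluate $\mathcal E$, $H$ and $Z$ at the refit on $V_M$, using a subgradient orthogonal to $V_M$. Convexity, (18) and $\tau^2\ge C_\star m\lambda^2$ give
$$Z\ge\mathcal E\ge cH\ge ck\tau^2 .$$
So (24) holds for the refitted utilities. Exact minimization gives
$$Q(f^+)\le\min_{V_M}L-cZ/k+Cm\lambda^2\le\min_{V_M}L-c\,\mathcal E/s .$$
Thus $Q$ strictly decreases, and the value of $\mathcal E$ at the refit contracts by a factor $1-c/s$.

*Step 5: conclusion.* Initially $\Gamma\le\mathcal E\le-L(b)\le\|\psi(0)\|\|b\|\le C$. While an active covariate is missing, $Q$ strictly decreases, and the contracting quantity stays above $c\tau^2\ge1/n$. Hence some iterate within the first $R$ rounds contains $M_\star$.

By Step 3, that iterate has support $M_\star$ and $\Gamma\le C\delta$. The next iterate also has $\Gamma\le C\delta$. By (23) it cannot miss an active covariate, so Step 3 applies to it as well. The two iterates have the same value of $Q$, and the procedure stops. ∎

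### S.5 Proof of Theorem 3.2.1

*The design.* Index the observations by binary strings $(x_0,x_1,\dots)$, and use the orthonormal Walsh basis. Let $k=4^t$ be the largest power of four with $k\le\min(q-2,\lambda^{-2})$, and put $\kappa=\lambda\sqrt k\le1$.

The function
$$\bar z=(-1)^{x_0+x_1x_2+\dots+x_{2t-1}x_{2t}}$$
has exactly $k$ nonzero Walsh coefficients, each equal to $\pm k^{-1/2}$. So $\bar z=k^{-1/2}\sum_{l\le k}z_l$ for signed nonconstant Walsh functions $z_l$. Choose three other nonconstant Walsh functions $e_1,e_2,e_3$.

Put
$$\sigma=P_\lambda'(\lambda/2)/\lambda\in(1/2,1],\qquad A_1=\sigma+\tfrac12,\qquad A_2=A_1+1/\sigma,$$
and let $A_3\ge4$ be a large constant. Define
$$v_1=-A_1e_1+A_2\bar z+A_3e_3,\qquad v_2=(A_1+A_2)e_1-\sigma^{-1}\bar z+e_2-A_3e_3,$$
$$\theta=\kappa(v_1+v_2)=\kappa(A_2e_1+A_1\bar z+e_2),\qquad Y=\theta+\varepsilon .$$
The covariates are of three kinds:

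- the active covariates $X_1=v_1/\|v_1\|$ and $X_2=v_2/\|v_2\|$;
- the decoys $\mathcal D=\{e_1,z_1,\dots,z_k\}$;
- the null covariates, which are all remaining nonconstant Walsh functions except $e_2$ and $e_3$.

All entries are bounded. The $(e_2,e_3)$ coordinates of $X_1,X_2$ form a fixed invertible matrix, so the Gram matrix has bounded condition number. Each active component has squared norm at least $16\kappa^2\ge\min(q\lambda^2,1)$.

With probability tending to one, the inner products of $\varepsilon$ with $\bar z$, with $X_1$ and with all Walsh functions are at most $2\sqrt{\log n/n}$ in absolute value. This is an arbitrarily small fraction of $\lambda$ when $C$ is large. We work on this event.

*The selection step.* Take any candidate set that contains $\mathcal D$ but not $X_1$. Its Gram matrix has smallest eigenvalue at least $1-O(1/A_3)$. The maximal concavity of the penalty is $0$, $1/(a-1)$ or $1/a$, which is less than one. So $Q$ is strictly convex on this set when $A_3$ is large. We show that its minimizer has support $\mathcal D$.

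First minimize over the orthonormal decoys alone. The coefficient $u_l$ of $z_l$ solves
$$u_l+P_\lambda'(u_l)=A_1\lambda+\langle\varepsilon,z_l\rangle .$$
The left side is increasing and affine on $(0,\lambda)$, and it equals $A_1\lambda$ at $\lambda/2$. Hence $u_l\in(0,\lambda)$. The coefficient of $e_1$ is also positive, because $\kappa A_2>2\lambda$.

The residual $r$ of this fit satisfies
$$\langle r,\bar z\rangle=\sigma\kappa-\mu\langle\varepsilon,\bar z\rangle,\qquad|\langle r,e_1\rangle|\le\lambda,$$
$$\langle r,e_2\rangle=\kappa+\langle\varepsilon,e_2\rangle,\qquad\langle r,e_3\rangle=\langle\varepsilon,e_3\rangle,$$
where $\mu=1/(a-1)$ for MCP and $\mu=0$ otherwise. The terms in $\kappa$ cancel in $\langle r,v_2\rangle$. Therefore
$$|\langle r,X_2\rangle|=O\big(\lambda/A_3+\sqrt{\log n/n}\big)<\lambda .$$
The null covariates also have inner product with $r$ below $\lambda$ in absolute value. So the optimality conditions hold on the whole candidate set, and Step 3 of the procedure returns this fit.

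*The screening step.* In the first round, $\langle X_1,\theta\rangle=0$. Given $\mathcal D$, the residualized $X_1$ is a multiple of $e_3$, and $\langle e_3,\theta\rangle=0$. Thus, for both $M=\emptyset$ and $M=\mathcal D$, the variable $2nG_1$ has the $\chi_1^2$ distribution.

For either model, the least squares residual $\tilde r$ satisfies $\|\tilde r\|\asymp1$ and $\|\tilde r\|_\infty=O(\sqrt{\log n})$ with probability tending to one. The permuted utility of $X_j$ is at least $\frac12\langle\tilde r,\pi X_j\rangle^2$.

Hoeffding's (1951) central limit theorem states that, for centered vectors $x$ and $y$, the statistic $\sqrt n\langle x,\pi y\rangle/(\|x\|\|y\|)$ is asymptotically standard normal if $\|x\|_\infty\|y\|_\infty=o(\sqrt n\|x\|\|y\|)$. Apply it to linear combinations of any fixed number of null covariates. Their standardized statistics converge jointly to independent normals. Hence $n\widehat\nu\to\infty$ in probability. So, with probability tending to one, $X_1$ is not recruited from either model.

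In the first round, the permuted utilities equal $\frac12\langle\tilde r,\pi X_j\rangle^2$. By (4), $\widehat\nu=O(\log n/n)$ with probability tending to one. Every decoy has utility at least $\lambda^2/2>\widehat\nu$. Outside $\mathcal D$, only $X_2$ can outrank a decoy. Since $q\ge k+2$, all decoys are recruited.

The first round therefore selects $\mathcal D$. The second round returns the same fit, and the procedure stops with $\widehat M=\mathcal D$.

Finally, consider recruitment of fixed size $q=o(n)$ with no threshold. The utility $G_1$ is exchangeable with the $n-o(n)$ null utilities. So $X_1$ is recruited with probability $O(q/n)$, and the conclusion is the same. ∎

### S.6 Proof of Corollary 3.3.1

Take $m\asymp\log n$. Splines in one covariate satisfy $\sup g^2\le Cd\,Eg^2$, so (3) holds with population norms. Since $m^2d\log(pn)=o(n)$, the matrix Bernstein inequality and a union bound apply to all additive spline spaces in at most $m$ covariates. With probability tending to one, sample and population variances agree within a factor of two on all of them. This gives (B), with a larger constant.

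Each component of $\theta$ has a spline approximation with uniform error $O(d^{-r})$. This gives (C) with $\rho\le Cd^{-r}$, and with $\tau^2$ comparable to the smallest component variance.

Since $r>1$ and $\log p\le n^{1-\epsilon}$, we have $d^2\Lambda/n\le n^{-c}$. Hence $d^2\beta\log n\to0$, and the two middle terms of $\delta$ are $o(\Lambda/n)$. So $\delta\le C(n^{-2r/(2r+1)}+\log p/n)$, and Theorem 3.3.1 applies. ∎

### S.7 Proof of Proposition 3.4.1

*The design.* Split the sample into $s$ cells of size $T=n/s$. Let $X_1,\dots,X_{s-1}$ be the nonconstant Walsh functions of the cell index. Let $X_s$ take each sign on half of every cell. Fill the other columns with independent random signs.

Since $m\log p\le cn$, the Hanson–Wright inequality and a net argument apply to the random columns. With probability tending to one, every $m$-sparse unit combination of them has norm between $1/2$ and $2$. This holds both before and after projecting out $\mathbf 1,X_1,\dots,X_s$, and it implies (B). Fix such a realization.

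As in Section S.5, choose a $\pm1$ function $\theta^0$ of the cell index whose Walsh coefficients are all $\pm s^{-1/2}$. Let $\varkappa=\min(\alpha,1-\alpha)/10$. For $|t|\le1$, let $F_t$ be the law with
$$F_t(y)=\alpha+\varkappa(y-t)\qquad(|y|\le4)$$
and its remaining mass at $\pm5$. Its $\alpha$-quantile is $t$. It suffices to treat the two terms of the sum in the proposition separately.

*The first term.* For $j\ge s$, let $P_j$ give $Y_i-\theta_i^0$ the law $F_{2\tau X_{ij}}$. Let $P_0$ give it the law $F_0$. Since $\chi^2(F_t,F_0)\le t^2$, we have $E_0(dP_j/dP_0)^2\le e^{4n\tau^2}$.

For some $j\ge s$, the rule outputs $\{1,\dots,s-1,j\}$ with $P_0$-probability at most $2/p$. By the Cauchy–Schwarz inequality, it is correct under $P_j$ with probability at most $(2e^{4n\tau^2}/p)^{1/2}$. This tends to zero when $\tau^2\le\log p/(8n)$.

*The second term.* We use two priors with matching moments, as in Lepski, Nemirovski & Spokoiny (1999). Let $J=\lceil\log n\rceil$ and $1/\epsilon=\lceil\sqrt{2JT}\rceil$, and suppose that $\tau\le c\epsilon^{1+\gamma}$. Fix a smooth function $\varphi$ of period two that vanishes at even integers and equals one within $1/4$ of odd integers.

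Give each cell a parameter $t\in\epsilon\mathbb Z$ with $|t|\le J\epsilon$. Where $X_{is}=-1$, let $Y_i-\theta_i^0$ have law $F_t$. Where $X_{is}=1$, use instead
$$F_t(y)-2\varkappa\tau\varphi(y/\epsilon)\qquad(|y|\le4),$$
with the same atoms. The densities lie in $[\varkappa/2,2\varkappa]$ and have bounded $\gamma$-Hölder constants. The quantile in this half of the cell is $t$ if $t/\epsilon$ is even, and $t+2\tau$ if $t/\epsilon$ is odd.

Draw the cell parameters independently as $\epsilon\{\mathrm{Bin}(2J,1/2)-J\}$. Condition the integer to be even under the first prior and odd under the second. The coefficient of $X_s$ is then $0$ under the first prior and $\tau$ under the second.

The quantity $(J\epsilon)^2\log n$ is small. So Hoeffding's inequality shows that, with probability tending to one, the coefficients of $X_1,\dots,X_{s-1}$ all have size at least $s^{-1/2}/2\ge\tau$. The two priors therefore produce valid models with different supports.

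Let $P_t$ now denote the law of one cell. The law of each observation is affine in $t$, with a centered score bounded by one. Hence $\partial_t^kP_t/P_t$ is $k!$ times the $k$th elementary symmetric polynomial of $T$ independent centered scores. It follows that
$$\|\partial_t^kP_t\|_1\le k!\binom Tk^{1/2}\le(kT)^{k/2}.$$
The difference of the two priors is $\pm2\cdot4^{-J}$ times a finite difference of order $2J$ with step $\epsilon$. So the two mixtures for one cell differ in $L_1$ by at most
$$2\cdot4^{-J}\epsilon^{2J}(2JT)^J\le2\cdot4^{-J}.$$
Over all cells, the distance is at most $2s4^{-J}\to0$. Every rule thus errs with probability at least $1/2-o(1)$ under one of the two priors. Finally, $\epsilon^2\asymp s/(n\log n)$. ∎
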